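# Pinning, curvature and instability in a non-equilibrium growth model: the Kuramoto–Sivashinsky limit in 2+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a driven crystalline facet with biharmonic relaxation, a periodic pinning potential of strength $V$ and a squared-curvature term of strength $\lambda$. Renormalization group arguments have suggested that at weak coupling the facet acquires a Kardar–Parisi–Zhang (KPZ) nonlinearity and forgets the curvature term. We determine the weak-coupling limit rigorously in 2+1 dimensions. On lengths $L$ and times $L^4$ the height converges to the solution of the noisy Kuramoto–Sivashinsky equation, for as long as that solution exists. The pinning generates the KPZ term, with an explicit coefficient proportional to $V^2L^3/(\log L)^2$. The curvature term generates a negative surface tension $-\lambda^2L^2\log L/4\pi$. The limit is therefore curvature independent exactly when this tension vanishes. The result holds at every temperature.

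## I. Introduction

The large-scale shape of a growing crystal surface is decided by a competition between relaxation, noise and the preference of the lattice for integer heights. For surfaces with tension, this competition has long been studied through the driven sine-Gordon equation. Chui and Weeks [2] and Nozières and Gallet [3] developed its dynamic renormalization. Hwa, Kardar and Paczuski [4] and Rost and Spohn [5] argued that drive and lattice together produce the nonlinearity of the KPZ equation [6].

Under the conditions of molecular beam epitaxy, relaxation is biharmonic and there is no bare tension. Moro, Cuerno and Sánchez [7] introduced the corresponding sine-Gordon model. Cuerno and Moro [8] found, by renormalization at zero drive, that the potential generates a tension. Chattopadhyay [1] added a squared-curvature term, motivated by the restricted-curvature model of Kim and Das Sarma [9], and treated the driven case. His second-order flow equations predict a curvature independent KPZ phase in 2+1 dimensions and a transition at $T_R=4\gamma a^2/\pi$. His simulations, which also show instabilities, are confined to 1+1 dimensions. These treatments truncate an expansion without controlling the error, and we know of no convergence theorem for the model.

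Rigorous work on neighboring problems includes the weak universality theorems for the one-dimensional KPZ equation [10,11] and for a two-dimensional wave equation [12]. There the microscopic nonlinearity already depends on the variable that appears in the limit. Here the slope does not appear in the microscopic equation at all. The Kuramoto–Sivashinsky (KS) equation has been derived rigorously from a deterministic Stefan problem [13], and its noisy version formally from an erosion model [14].

We prove that the model of [1] converges to the noisy KS equation, and we compute both coefficients. Section II sets up the model. Section III states the result and derives the KPZ term, by a version of the Nozières–Gallet splitting in which recent noise plays the part of the fast modes. Section IV derives the negative tension. That a logarithmically weak nonlinearity can leave a linear term behind is known from other equations [15,16]. Section V completes the proof, using the subtraction of explicit stochastic terms [17] and controlled rough paths [18]. Section VI compares the result with [1], and the Appendix proves the general estimates.

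## II. The model and its limiting cases

The model of [1] is

$$\eta\,\partial_th=-\gamma\Delta^2h+\frac\lambda2(\Delta h)^2-\frac{2\pi V}{a}\sin\frac{2\pi h}{a}+F+\text{noise},\tag{1}$$

with Gaussian noise of strength $2\eta T$. We measure heights in units of $a/2\pi$, lengths in units of $r_T=(a/2\pi)\sqrt{\gamma/T}$, and times in units of $\eta r_T^4/\gamma$. Keeping the letters $\lambda,V,F$ for $\lambda a/2\pi\gamma$, $Vr_T^2/T$ and $2\pi Fr_T^4/\gamma a$, we obtain

$$\partial_th=-\Delta^2h+\frac\lambda2(\Delta h)^2-V\sin h+F+\sqrt2\,\chi(-i\nabla)\xi_L\tag{2}$$

on the square torus of side $L$. The momentum cutoff $\chi$ is smooth, radial and compactly supported, with $0\le\chi\le1$ and $\chi=1$ near the origin. The white noise is $\xi_L(t,x)=L^{-3}\xi(t/L^4,x/L)$, where $\xi$ is one fixed space-time white noise on the unit torus. The initial surface is $LH_0(x/L)$ with $H_0$ smooth, for instance flat. The reflection $h\to-h$ allows us to take $\lambda\ge0$.

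Three special cases are familiar.

(i) For $\lambda=V=0$ the equation is linear, with roughness exponent 1 and dynamic exponent 4. This fixes our scaling.

(ii) For $\lambda=0$ it is the driven tensionless sine-Gordon equation [7].

(iii) For $V=0$ it is the equation that [1] attributes to Govind and Guo.

Let $P_t=e^{-t\Delta^2}$, with Schwartz kernel $p_t(x)=t^{-1/2}p_1(t^{-1/4}x)$ on $\mathbb R^2$ and $p_t(0)=1/(8\sqrt{\pi t})$. Put $Gf(t)=\int_0^tP_{t-s}f(s)\,ds$. We write $h=Ft+z+w$, where $z=\sqrt2\,G\chi(-i\nabla)\xi_L$. By contraction in $C^2$, $w$ exists as long as $\nabla^2w$ stays bounded. We set $w=0$ after an explosion. The macroscopic fields are

$$Z_L=L^{-1}z(L^4t,Lx),\qquad W_L=L^{-1}w(L^4t,Lx)-m_L(t),\qquad H_L=Z_L+W_L,\tag{3}$$

where $m_L$ is a deterministic shift.

The limit will be the noisy KS equation

$$\partial_tH=-\Delta^2H+\nu\Delta H+\frac g2:\!|\nabla H|^2\!:+\sqrt2\,\xi,\qquad H(0)=H_0.\tag{4}$$

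This means that $H=Z+W$, where $Z=\sqrt2\,G\xi$ and

$$W=P_tH_0+G\Big[\nu\Delta Z+\nu\Delta W+\frac g2\mathcal K(W)\Big],\qquad \mathcal K(W)=\,:\!|\nabla Z|^2\!:+2\nabla Z\cdot\nabla W+|\nabla W|^2.\tag{5}$$

Colons around the square of a Gaussian field denote subtraction of its mean, and $:\!|\nabla Z|^2\!:$ is the limit of $:\!|\nabla Z_L|^2\!:$. The Appendix shows that (5) has a unique solution up to a maximal time $t_\infty\in(0,\infty]$.

**Notation.** We fix a macroscopic horizon $t_1$ and put $\ell=\log L$, $\epsilon=L^{-4}$ and $\Lambda(u)=\log(2+1/u)$. With $|f|_*=(\int|f|^{100}dx)^{1/100}$, define on $[0,t_1]$ or an initial subinterval

$$[f]_\alpha=\sup|f|+\sup\frac{|f(t,x)-f(s,y)|}{(|t-s|+|x-y|^4)^\alpha},\qquad [f]_{-\beta}=\Big|\sup_{s<t}\,(t-s)^{\beta-1}\Big|\int_s^tf(r,\cdot)\,dr\Big|\,\Big|_*.$$

Let $\mathcal N_t(f)=\sum_{k\le2}[\nabla^kf]_{1/8}$, computed on $[0,t]$.

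We write $\|X\|_q=(E|X|^q)^{1/q}$, with $q\ge2$ arbitrary. Constants in $\lesssim$ may depend on $q$, $t_1$ and the fixed data, but not on $L$. A quantity is *negligible* if all its moments are smaller than every power of $1/L$. Given macroscopic times $0<u\le t$, an overbar denotes conditional expectation given $\mathcal F_{t-u}$, the noise up to time $t-u$.

Three estimates from the Appendix are used throughout.

* **(T1)** If $\alpha>\beta$, then $[ff']_{-\beta}\lesssim[f]_{-\beta}[f']_\alpha$.
* **(T2)** If $\alpha>0$ and $\alpha+\beta+k/4<0.995$, then $\nabla^kGf$ is bounded and $\alpha$-Hölder in time, with constants $\lesssim[f]_{-\beta}$. If also $\alpha<1/4$, then $[\nabla^kGf]_\alpha\lesssim[f]_{-\beta}$.
* **(T3)** Let $X$ be adapted, with $\|\bar X(t,x)\|_q\le a_qu^{-\beta}$ for all $q$, $x$ and $0<u\le t\le t_1$, where $\beta<1/2$. Then for $\beta'>\beta$, each moment norm of $[X]_{-\beta'}$ is $\lesssim a_q$ for a sufficiently large $q$.

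## III. Coarse graining and the results obtained

**Theorem.** *Fix $F$, $\chi$ and $H_0$. Let $\lambda$ and $V\ge0$ depend on $L$ in such a way that the finite limits*

$$\nu=-\lim_{L\to\infty}\frac{\lambda^2L^2\log L}{4\pi},\qquad \theta=\lim_{L\to\infty}\frac{V^2L^3}{(\log L)^2}\tag{6}$$

*exist, and put*

$$g=2\pi^{5/2}\theta\int_0^\infty\frac{\sin Fs}{\sqrt s}\,e^{-\Gamma(s)}ds,\qquad \Gamma(s)=\int\frac{d^2k}{4\pi^2}\,\chi(k)^2\,\frac{1-e^{-|k|^4s}}{|k|^4}.\tag{7}$$

*There are deterministic functions $m_L$ such that, for all $t_1,\varepsilon>0$,*

$$P\Big(t_1<t_\infty,\ \text{and either $h$ explodes by time $L^4t_1$ or }\sup_{t\le t_1,\,x}|H_L-H|>\varepsilon\Big)\longrightarrow0,$$

*where $H$ solves (4).*

The function $s^{-1/2}e^{-\Gamma(s)}$ is positive and strictly decreasing. Hence, for $\theta>0$, the coupling $g$ has the sign of $F$ and vanishes only at $F=0$.

The rest of this section treats the pinning force. By (6), $\lambda\lesssim L^{-1}\ell^{-1/2}$ and $V\lesssim\ell L^{-3/2}$.

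**Expansion over a short window.** In microscopic variables, $\partial_tw=-\Delta^2w+b$ with $b=\frac\lambda2(\Delta h)^2-V\sin h$. Suppose that up to time $t$

$$|\nabla z|\le\ell^2,\qquad|\Delta z|\le\ell,\qquad|\nabla w|\le\ell,\qquad|\Delta w|\le2\ell^2/L.\tag{8}$$

These bounds are verified in Section V. Let $\tau=L^{0.01}$ and $\tau_*=\epsilon\tau$. For $t\ge\tau$ and $s\in[t-\tau,t]$, put

$$\psi(s)=Fs+z(s)+P_{s-t+\tau}\,w(t-\tau).$$

Given the noise up to $t-\tau$, the field $\psi$ is Gaussian with a deterministic covariance.

Under (8) we have $|b|\lesssim\ell^2/L$, and so

$$h(s)-\psi(s)=\int_{t-\tau}^sP_{s-s'}b(s')\,ds'=O(\tau\ell^2/L),\qquad b=\frac\lambda2(\Delta z)^2-V\sin\psi+O(\ell^3L^{-2}).$$

Taylor's formula for the sine now gives

$$-V\sin h(t)=n_1+n_2+n_3+O(L^{-3.4}),\tag{9}$$

where

$$n_1=-V\sin\psi(t),\qquad n_2=-\frac{\lambda V}2\cos\psi(t)\int_{t-\tau}^tP_{t-s}(\Delta z(s))^2ds,\qquad n_3=V^2\cos\psi(t)\int_{t-\tau}^tP_{t-s}\sin\psi(s)\,ds.$$

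For $t<\tau$ we set $n_1=-V\sin h$ and $n_2=n_3=0$. These three fields are defined at all times, and the moment bounds below do not use (8). A microscopic force $n$ becomes $L^3n(L^4t,Lx)$ in macroscopic variables, so the error in (9) disappears in the limit. Let $\Pi$ and $\Pi_1$ be the rescaled versions of $-V\sin h$ and $n_1$.

The conditional variance of $\psi(t,x)$ is at least $c\sqrt\tau$; see (12) below. For centered jointly Gaussian $\zeta,\zeta'$ and a polynomial $\mathcal P$,

$$E[e^{i\zeta}\mathcal P(\zeta')]=e^{-E\zeta^2/2}\,E\,\mathcal P(\zeta'+iE[\zeta\zeta']).\tag{10}$$

Given the noise up to $t-\tau$, the conditional means of $n_1$ and $n_2$ are therefore negligible. Thus

$$\|\bar\Pi_1\|_q\lesssim L^3V(\tau_*/u)^{0.48}\lesssim L^{-0.4}u^{-0.48}.$$

By (T3) with $\beta'=0.49$ and by (T2), the response $M=G\Pi_1$ satisfies

$$\big\|\,[M]_{1/8}+[\nabla M]_{1/8}+\sup|\nabla^2M|\,\big\|_q\lesssim L^{-0.4}.\tag{11}$$

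Let $\Phi$ be the conditional mean of $n_3$ given the noise up to $t-\tau$. The rescaled version of $n_2+n_3-\Phi$ has moments $\lesssim L^{0.52}$, and its conditional mean is negligible for $u\ge\tau_*$. It satisfies (T3) with the bound $L^{-0.2}u^{-0.19}$, so it tends to zero in $[\,\cdot\,]_{-0.2}$.

**The effective force.** Write $\psi_\pm=\psi(t,x)\pm\psi(t-s,x-y)$. Then

$$n_3=\frac{V^2}2\int_0^\tau ds\int dy\,p_s(y)\,(\sin\psi_+-\sin\psi_-).$$

Put $v_k(r)=(1-e^{-2|k|^4r})/|k|^4$, with $v_0(r)=2r$. The conditional variances of $\psi_\pm$ are

$$D_\pm(s,y)=\frac1{L^2}\sum_{k\in(2\pi/L)\mathbb Z^2}\chi(k)^2\Big[v_k(s)+v_k(\tau-s)\,\big|e^{-|k|^4s}\pm e^{-ik\cdot y}\big|^2\Big].\tag{12}$$

The modes $|k|\lesssim s^{-1/4}$ give $D_\pm\gtrsim\sqrt s$ for $s\ge1$. Hence the region $s>\ell^4$ contributes negligibly to $\Phi$. The region $s\le\ell^4$, $|y|>\ell^3$ contributes $o(L^{-3})$, because $p_1$ is a Schwartz function.

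In the remaining region $\mathcal O=\{s\le\ell^4,\ |y|\le\ell^3\}$, we use

$$|e^{-|k|^4s}-e^{-ik\cdot y}|^2=(1-e^{-|k|^4s})^2+2e^{-|k|^4s}(1-\cos k\cdot y)$$

to obtain

$$c(\sqrt s+\ell|y|^2)-C\le D_-\le C\ell^7.\tag{13}$$

The term $\ell|y|^2$ comes from the modes $\tau^{-1/4}\le|k|\le\ell^{-3}$. By the parallelogram law, $D_++D_-\gtrsim\sqrt\tau$. So the term $\sin\psi_+$ is negligible on $\mathcal O$.

Put $Q=\nabla P_\tau z(t-\tau)$, and $Q=0$ for $t<\tau$. Under (8), the second and fourth derivatives of $P_{\tau-s}(z+w)(t-\tau)$ are $O(\ell^2\tau^{-1/4})$ on $\mathcal O$. Also

$$\nabla P_\tau w(t-\tau)=\nabla w(t)+O(\tau\ell^2/L).$$

The conditional mean of $\psi_-$ is therefore $Fs+y\cdot(Q+\nabla w)+O(\ell^8\tau^{-1/4})$. Since $p_s$ and $D_-$ are even in $y$, we conclude that $L^3\Phi=\phi(Q+\nabla W_L)+o(1)$ uniformly, where

$$\phi(\mathbf q)=-\frac{V^2L^3}2\int_{\mathcal O}p_s(y)\sin(Fs)\,e^{-D_-(s,y)/2}\cos(\mathbf q\cdot y)\,ds\,dy.\tag{14}$$

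By (13) and $|p_s|\lesssim s^{-1/2}$,

$$\sup|\nabla^j\phi|\lesssim\ell^{\,1-j/2}.\tag{15}$$

**The KPZ term.** From now on all variables are macroscopic. The two components of $Q$ are independent. Uniformly for $t$ away from zero, their common variance is

$$\sigma^2(t)=\frac{\ell}{4\pi}-\frac{\log\tau}{16\pi}+O(1).$$

For fixed $s$ and $\varrho$, formula (12) gives

$$D_-(s,\varrho/\sqrt\ell)=2\Gamma(s)+\frac{|\varrho|^2\log\tau}{16\pi\ell}+o(1).$$

The arbitrary window $\tau$ thus cancels from $D_-+\sigma^2|y|^2$.

The function $\phi$ has the symmetry of the square. Hence $E\nabla\phi(Q)=0$, and $E\nabla^2\phi(Q)=g_L(t)I$ with $g_L$ bounded by (15). Substituting $y=\varrho/\sqrt\ell$ and using dominated convergence, we find

$$g_L(t)\longrightarrow\frac\theta4\int_0^\infty p_s(0)\sin(Fs)e^{-\Gamma(s)}ds\int|\varrho|^2e^{-|\varrho|^2/8\pi}d^2\varrho=g,$$

uniformly for $t$ away from zero. The last integral equals $64\pi^3$.

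The Wiener chaos expansions read

$$\phi(Q)=E\phi(Q)+\frac{g_L}2:\!|Q|^2\!:+\rho_0,\qquad\nabla\phi(Q)=g_LQ+\rho_1,\qquad\nabla^2\phi(Q)=g_LI+\rho_2,$$

where $\rho_j$ is the projection onto the chaoses of order greater than $2-j$.

Conditioning commutes with this projection. So $\bar\rho_j$ is the same projection of $\Psi(\bar Q)$, where $\Psi(\mathbf q)=E\nabla^j\phi(\mathbf q+Q-\bar Q)$. Subtracting from $\Psi$ its Taylor polynomial of degree $2-j$ does not change the projection. Since $\|\bar Q\|_q\lesssim\Lambda(u)^{1/2}$, the bound (15) on third derivatives gives

$$\|\bar\rho_j\|_q\lesssim\ell^{-1/2}\Lambda(u)^{3/2}.$$

Furthermore, $|g_L(t)-g|\le o(1)t^{-0.01}\le o(1)u^{-0.01}$. The Appendix shows that $Q\to\nabla Z$ and $:\!|Q|^2\!:\,\to\,:\!|\nabla Z|^2\!:$. By (T3), in $[\,\cdot\,]_{-0.1}$ and in all moments,

$$\phi(Q)-E\phi(Q)\to\frac g2:\!|\nabla Z|^2\!:,\qquad\nabla\phi(Q)\to g\nabla Z,\qquad\nabla^2\phi(Q)\to gI.$$

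Finally we expand $\phi(Q+\nabla W_L)$ to second order in $\nabla W_L$. The remainder is $O(\ell^{-1/2})$ by (15), and the products are controlled by (T1). The initial interval $t<\tau_*$ contributes $O(\ell\tau_*^{0.2})$. We have shown that, as long as (8) holds and $[\nabla W_L]_{1/8}$ is bounded by a constant,

$$\Pi=\Pi_1+E\phi(Q)+\frac g2\mathcal K(W_L)+o(1)\qquad\text{in }[\,\cdot\,]_{-0.2}.\tag{16}$$

## IV. Instability generated by the curvature term

The rescaled curvature force is $\mu(U+\Delta W_L)^2$, where $\mu=\lambda L/2\lesssim\ell^{-1/2}$ and $U=\Delta Z_L$. Put

$$A=2\mu U,\qquad K=\Delta G,\qquad Y=\mu\,G:\!U^2\!:.$$

In this section, sums run over $k\in2\pi\mathbb Z^2$.

**Basic bounds.** The zero mode of $U$ vanishes. The other modes have covariances between $0$ and $\chi(k/L)^2e^{-|k|^4|t-s|}$. For $0\le r<u$, it follows that at time $t-r$

$$\|\bar U\|_q\lesssim(u-r+\epsilon)^{-1/4},\qquad\|\nabla\bar U\|_q\lesssim(u-r)^{-1/2},\qquad\|\partial_r\bar U\|_q\lesssim(u-r)^{-5/4}.\tag{17}$$

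In particular, $[A]_{-0.26}$ has moments $O(\mu)$.

Wick's formula and the bound $\sum_{k_1\ne0,k}(|k_1|^4+|k-k_1|^4)^{-1}\lesssim(1+|k|)^{-2}$ give

$$E|\hat Y_k(t)-\hat Y_k(s)|^2\lesssim\mu^2(1+|k|)^{-6}\min\{1,(1+|k|)^4|t-s|\}.$$

Also, $\hat Y_k=0$ for $|k|>CL$. Summing over $k$ and using Kolmogorov's criterion, we get

$$\big\|[Y]_{1/8}+[\nabla Y]_{1/8}\big\|_q\lesssim\mu,\qquad\|\Delta Y(t,x)\|_q\lesssim\mu\sqrt\ell\lesssim1,\qquad\|\overline{\Delta Y}(t-r,x)\|_q\lesssim\mu\Lambda(u-r)^{1/2}.\tag{18}$$

For the last bound, put $v=u-r$. The term $\Delta P_vY(t-u)$ has variance $\lesssim\mu^2\Lambda(v)$. The remaining Duhamel integral of $\mu:\!\bar U^2\!:$ has norm $\lesssim\mu\int_0^v s^{-1/2}(v-s)^{-1/2}ds=\pi\mu$.

**The tension.** Fix $(t,x)$ and $u$. Let $C$ be the covariance of $(U-\bar U)(t,x)$ with the field $U$. It vanishes before time $t-u$, and for $0\le r\le u$

$$C(t-r,x-y)=\sum_k\chi(k/L)^2e^{-|k|^4r}\big(1-e^{-2|k|^4(u-r)}\big)e^{ik\cdot y},\qquad|C|\lesssim(r+\epsilon)^{-1/2}.$$

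Let $\mathcal D$ be the derivation on polynomial functionals of $U$ defined by $\mathcal DU=C$. Gaussian integration by parts gives

$$\overline{A(t,x)X}=\bar A(t,x)\bar X+2\mu\,\overline{\mathcal DX}.\tag{19}$$

The basic loop can be evaluated explicitly:

$$\nu_u:=4\mu^2(KC)(t,x)=-2\mu^2\sum_{k\ne0}\frac{\chi(k/L)^2}{|k|^2}\Big[1-(1+2|k|^4u)e^{-2|k|^4u}\Big]=-\frac{\mu^2\ell}{\pi}+O\big(\mu^2\Lambda(u)\big).\tag{20}$$

By (6), $-\mu^2\ell/\pi\to\nu$. This is the source of the negative tension.

Equation (19) gives

$$\overline{A\Delta Y}=\bar A\,\overline{\Delta Y}+4\mu^2K(C\bar U).$$

In the last term we replace $\bar U(t-r,x-y)$ by $\bar U(t,x)$. By (17), the cost is at most a constant times

$$\mu^2\int_0^{u/2}r^{-1/2}\big(r^{-1/4}u^{-1/2}+r^{1/2}u^{-5/4}\big)dr+\mu^2u^{-1}\int_{u/2}^u(u-r)^{-1/4}dr\lesssim\mu^2u^{-1/4}.$$

Hence $\|\overline{A\Delta Y}-\nu\bar U\|_q\le o(1)u^{-1/4}\Lambda(u)$. By (T3) and the convergence of $U$ shown in the Appendix,

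$$[A\Delta Y-\nu\Delta Z]_{-0.26}\to0\quad\text{in all moments.}\tag{21}$$

**Iterated integrals.** Put

$$X_1=KA,\qquad X_2=K(A\Delta Y),\qquad\kappa_1=\nu,\qquad\kappa_2(t)=E[AX_2](t).$$

The last quantity does not depend on $x$. By (T2), $[X_i]_{0.23}$ has bounded moments. We claim that

$$\|2\mu\,\overline{\mathcal DX_i}(t,x)-\kappa_i(t)\|_q\le o(1)\,u^{-0.02}.\tag{22}$$

For $i=1$ this is (20). For $i=2$,

$$2\mu\,\overline{\mathcal DX_2}=4\mu^2K\big(C\,\overline{\Delta Y}\big)+8\mu^3K\big(\bar U\,K(C\bar U)\big)+\text{a deterministic term}.$$

The deterministic term is the conditional covariance of two Gaussian factors. For $0<v\le t_1$,

$$\int_0^vs^{-1/2}(s+\epsilon)^{-1/2}(v-s)^{-1/4}ds\lesssim\ell\,v^{-1/4}.$$

So the second term has norm $\lesssim\mu^3\ell\int_0^ur^{-1/2}(u-r)^{-1/2}dr\lesssim\mu$. By (18), the first has norm $\lesssim\mu^3\ell\Lambda(u)^{1/2}$. Thus $2\mu\overline{\mathcal DX_2}$ differs from its mean by $O(\mu\Lambda(u)^{1/2})$.

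By (19), that mean is $\kappa_2-E[\bar AX_2]$. To bound the last expectation, put $u_j=\min(2^ju,t)$ and $A_j=E[A(t,x)|\mathcal F_{t-u_j}]$. Then $\bar A=\sum_{j\ge0}(A_j-A_{j+1})$. The $j$-th summand is centered and independent of $X_2(t-u_{j+1})$. Therefore

$$|E[\bar AX_2]|\lesssim\mu\sum_{j:\,u_j<t}u_j^{-1/4}u_{j+1}^{0.23}\lesssim\mu u^{-0.02},$$

which proves (22).

Now define, at each point $x$,

$$J^i_{st}=\int_s^t\big\{A(r)\,(X_i(r)-X_i(s))-\kappa_i(r)\big\}\,dr.$$

Condition the integrand on $\mathcal F_{r-u}$, with $u\le r-s$. By (17), (19) and (22), the result has norm at most $o(1)(t-s)^{0.23}u^{-1/4}$. Inequality (A2) of the Appendix gives $\|J^i_{st}\|_q\le o(1)(t-s)^{0.98}$.

These integrals obey Chen's relation

$$J^i_{st}-J^i_{sr}-J^i_{rt}=(X_i(r)-X_i(s))\int_r^tA,$$

whose right side has Hölder order $0.97$ and a vanishing constant. Dyadic chaining, as in Kolmogorov's criterion for rough paths [19, Theorem 3.1], then shows that

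$$\omega:=[A]_{-0.26}+\sum_{i=1,2}\Big|\sup_{s<t}\frac{|J^i_{st}|}{(t-s)^{0.96}}\Big|_*\longrightarrow0\quad\text{in all moments.}\tag{23}$$

**Coupling between curvature and pinning.** We have

$$\overline{A\Delta M}=\bar A\,\overline{\Delta M}+\int_0^udr\int dy\,\Delta p_r(y)\,\overline{(A-\bar A)(t,x)\,\Pi_1(t-r,x-y)}.$$

By (11) and (17), the first term has norm $\lesssim L^{-0.16}u^{-0.19}$.

For $r\le u-\tau_*$, the last conditional mean is negligible: condition first on $\mathcal F_{t-r-\tau_*}$ and use (10). For the remaining $r$ we use $\|A-\bar A\|_q\lesssim L$ and $|\Pi_1|\le L^3V$. Their contribution is

$$\lesssim L^4V\tau_*(u+\tau_*)^{-1/2}\lesssim L^{-0.2}u^{-0.19}.$$

By (T3),

$$[A\Delta M]_{-0.2}\to0\quad\text{in all moments.}\tag{24}$$

## V. Controlling the remainder

We choose $m_L(0)=0$ and

$$\dot m_L=\mu EU^2+\kappa_2+E\phi(Q).$$

Write $W_L=Y+M+R$ and $f=\Delta R$. Expanding the square in the curvature force gives the exact equation

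$$R=P_tH_0+G[A\Delta Y+B+S],\tag{25}$$

where

$$B=Af-\kappa_2,\qquad S=A\Delta M+\mu(\Delta W_L)^2+\Pi-\Pi_1-E\phi(Q).$$

**Reduction to a pathwise argument.** The pointwise variances of $\nabla z$, $\Delta z$ and $\Delta Y$ are $O(\ell)$, $O(1)$ and $O(1)$. The first two fields are Gaussian. The third lies in the second chaos and so has exponential tails. Their first derivatives are polynomially bounded in $L$ in all moments. A union bound over a polynomially fine grid shows that, with probability tending to one,

$$|\nabla z|\le\ell^2,\qquad|\Delta z|\le\ell,\qquad|\Delta Y|\le\ell^2$$

throughout the time interval considered. By (18), we also have $\mu(\iint|\Delta Y|^{200})^{1/100}\to0$ in probability.

Every sequence $L\to\infty$ therefore has a subsequence along which, almost surely, these bounds eventually hold and all the random quantities above converge. It suffices to argue pathwise along such a subsequence.

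Suppose $t_1<t_\infty$, and put $N=\mathcal N_{t_1}(W)+1$. Let $t'\le t_1$ be maximal such that $h$ exists up to $L^4t'$ and $\mathcal N_{t'}(R)\le N$. While $\mathcal N_t(R)$ is bounded, so is $\nabla^2w$, and $h$ can be continued. Moreover $\mathcal N_t(R)$ is continuous in $t$, since for fixed $L$ the bounded forcing in (25) gives Hölder exponents larger than $1/8$. So either $t'=t_1$ or $\mathcal N_{t'}(R)=N$.

We now work on $[0,t']$, with constants depending on $N$ and on the realization. By (11) and (18), the bounds (8) hold for large $L$, and $[\nabla W_L-\nabla R]_{1/8}\to0$. Hölder's inequality in time gives $[\mu(\Delta W_L)^2]_{-0.2}\to0$. Equations (16) and (24) then yield

$$S=\frac g2\mathcal K(R)+o(1)\qquad\text{in }[\,\cdot\,]_{-0.2}.\tag{26}$$

**The product $Af$.** This product lies just outside the range of (T1), and it supplies the rest of the tension. Write $\delta f_{st}=f(t)-f(s)$ at a fixed point $x$, and put

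$$\mathcal R_{st}=\delta f_{st}-f(s)\,\delta X_{1,st}-\delta X_{2,st},\qquad \mathcal R=\sup_{x,\,s<t}\frac{|\mathcal R_{st}|}{(t-s)^{0.28}}.$$

For fixed $L$, the number $\mathcal R$ is finite by (T2). Consider

$$\Xi_{st}=f(s)\int_s^tA+f(s)J^1_{st}+J^2_{st}.$$

Its Riemann sums converge to $\int(B-\nu f)$, because for fixed $L$ the integrals of $A\,\delta X_i$ over $[s,t]$ are $O((t-s)^{1.28})$. Chen's relation gives

$$\Xi_{st}-\Xi_{sr}-\Xi_{rt}=-\mathcal R_{sr}\int_r^tA-\delta f_{sr}J^1_{rt}.$$

The two terms have Hölder orders $0.28+0.74$ and $0.125+0.96$, both larger than one. The sewing lemma, applied at each $x$, gives

$$\Big|\sup_{s<t}\,(t-s)^{-0.96}\Big|\int_s^t(B-\nu f)-f(s)\int_s^tA\Big|\,\Big|_*\lesssim\omega(1+\mathcal R).\tag{27}$$

It remains to bound $\mathcal R$. We use a commutator estimate of the kind found in [20]. By (25),

$$f=X_2+KB+f^\sharp,\qquad f^\sharp=\Delta P_tH_0+KS.$$

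By (26) and (T2), $f^\sharp$ is $0.28$-Hölder in time, uniformly in $L$. Fix $s,x$ and $t=s+d$, and put $\tilde B=B-f(s,x)A$. Then

$$\mathcal R_{st}(x)=K\tilde B(t,x)-K\tilde B(s,x)+\delta f^\sharp_{st}(x).$$

By (27), for $r<r'$,

$$\int_r^{r'}\tilde B(\cdot,y)=\big(f(r,y)-f(s,x)\big)\int_r^{r'}A(\cdot,y)+O\big((1+\omega\mathcal R)(r'-r)^{0.96}\big),$$

where the error is measured in $|\cdot|_*$. Insert this into the dyadic formula (A1), with $k=2$ and the Laplacian as the derivative, and use $[f]_{1/8}\lesssim N$. At the point $x$ and at times in $[s,t]$, the $j$-th piece of $K\tilde B$ is

$$\lesssim(1+\omega\mathcal R)\,2^{-0.235j}(2^{-j}+d)^{1/8}.$$

Its time derivative obeys the same bound multiplied by $2^j$. We use the first bound when $2^{-j}\le d$ and the second otherwise. Summing over $j$ gives $(1+\omega\mathcal R)d^{0.36}$.

Hence $\mathcal R\lesssim1+\omega\mathcal R$. Since $\omega\to0$, the number $\mathcal R$ stays bounded. Then (27) gives

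$$[B-\nu\Delta R]_{-0.26}\to0.\tag{28}$$

**End of the proof.** By (21), (26) and (28), $R$ solves (5) with an extra force that vanishes in $[\,\cdot\,]_{-0.26}$. The difference $e=R-W$ therefore satisfies

$$e=G\Big[\nu\Delta e+\frac g2(2\nabla Z+\nabla R+\nabla W)\cdot\nabla e+o(1)\Big].$$

Split the force at time $t$, and apply (T1) and inequality (A3) of the Appendix. This gives

$$\mathcal N_{t+d}(e)\le C\mathcal N_t(e)+Cd^{0.07}\mathcal N_{t+d}(e)+o(1),\qquad\mathcal N_0(e)=0.$$

Choose $d$ with $Cd^{0.07}\le1/2$ and iterate finitely many times. We obtain $\mathcal N_{t'}(e)\to0$. So $\mathcal N_{t'}(R)<N$ for large $L$, and therefore $t'=t_1$. Since $Y\to0$, $M\to0$ and $Z_L\to Z$ uniformly, $H_L\to H$ uniformly. This proves the theorem. ∎

## VI. Discussions and conclusions

The theorem establishes the central mechanism proposed in [1]. In 2+1 dimensions a driven periodic potential does generate the KPZ nonlinearity. For $F\ne0$, it becomes of order one at the length

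$$L_*\asymp\big(V^{-1}\log(1/V)\big)^{2/3}.$$

We have not found this logarithm in earlier treatments. It arises because the slope of a tensionless surface has variance of order $\log L$, which smooths the dependence of the velocity on the tilt.

Curvature independence has a precise range. At the scale $L_*$, it holds when

$$|\lambda|\ll V^{2/3}\big(\log(1/V)\big)^{-7/6},$$

which includes $\lambda=O(V)$. When $|\lambda|$ is comparable to this threshold, it fails. The curvature term then survives as a negative tension, for either sign of $\lambda$, and the modes with $0<|k|^2<|\nu|$ are linearly unstable. For $V=0$ the limit is linear and global in time. This identifies a noise-induced long-wave instability in case (iii) of Section II. It is different from the pillars seen numerically in [1]: on the time intervals covered by the theorem, (8) bounds the microscopic curvature by $\log L+o(1)$.

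The pinning contributes no tension at the scale $L_*$, so the stabilizing term invoked in [1] is absent when the KPZ term first matters. This does not conflict with [8], which concerns $F=0$ and longer scales. The limit also has the same form at every temperature, and nothing singular occurs at $4\gamma a^2/\pi$. We do not exclude a transition at fixed $V$.

Two questions lie outside the theorem. We have not proved that $t_\infty=\infty$ when $g\neq0$. Nor have we proved that (4) has the KPZ exponents at still larger scales, although renormalization [21] and simulation [22] support this. The result reduces the weak-coupling crossover of (1) to the single equation (4), with both coefficients known.

## VII. Appendix

We use the following standard facts.

* **Sewing lemma** [19, Lemma 4.2]. If $|\Xi_{st}-\Xi_{sr}-\Xi_{rt}|\le c(t-s)^\alpha$ for $s\le r\le t$, with $\alpha>1$, then the Riemann sums of $\Xi$ over $[s,t]$ converge. The limit is within $C_\alpha c(t-s)^\alpha$ of $\Xi_{st}$.
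* **Gaussian chaos** [23]. On a fixed Wiener chaos all moments are equivalent, and the projection onto it is bounded in every $\|\cdot\|_q$ with $2\le q<\infty$.

Estimate (T1) is Young's inequality. It follows by applying the sewing lemma to $f'(s)\int_s^tf$ at each $x$.

**Proof of (T2).** Extend $f$ by zero to negative times. Use a smooth dyadic partition of unity in $r$ to write $\nabla^kp_r=\sum_jK^j_r$, with $K^j$ supported on $r\asymp2^{-j}$. Integration by parts gives

$$(K^j*f)(t,x)=-\int dr\int dy\,\partial_rK^j_r(y)\int_{t-r}^tf(r',x-y)\,dr'.\tag{A1}$$

By scaling and Hölder's inequality in $y$, this is $\lesssim2^{-j(0.995-\beta-k/4)}[f]_{-\beta}$. A time derivative costs a factor $2^j$, and a space derivative costs $2^{j/4}$. A weight $|y|^{1/2}$ gains $2^{-j/8}$. Summation over $j$ gives (T2).

**Proof of (T3).** This is a mixingale estimate in the manner of McLeish [24], closely related to Lê's stochastic sewing lemma [25]. Let $X$ be adapted, with $\int_s^t\|X\|_q<\infty$, and let $0\le\beta<1/2$. We show that

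$$\|E[X(r)|\mathcal F_{r-u}]\|_q\le au^{-\beta}\ \ (0<u\le r-s\le t-s)\quad\Longrightarrow\quad\Big\|\int_s^tX\Big\|_q\lesssim a(t-s)^{1-\beta}.\tag{A2}$$

Put $u_j=2^{-j}(t-s)$ and $X^{(j)}(r)=E[X(r)|\mathcal F_{\max(s,r-u_j)}]$. Then $X^{(j)}\to X$, and $\|X^{(0)}(r)\|_q\le a(r-s)^{-\beta}$.

The difference $X^{(j+1)}-X^{(j)}$ has norm $\lesssim au_j^{-\beta}$, and it has mean zero given $\mathcal F_{\max(s,r-u_j)}$. Cut $[s,t]$ into $2^j$ equal intervals. The integrals of the difference over the even intervals are martingale differences, and so are those over the odd intervals. Burkholder's inequality bounds their sum by $Ca\,2^{j/2}u_j^{1-\beta}$. This is summable in $j$, which proves (A2). Kolmogorov's criterion at each $x$, followed by integration over $x$, gives (T3).

**The Gaussian limits.** We have

$$\|\bar Q-\nabla P_uZ(t-u)\|_q\lesssim\tau_*^{0.01}u^{-0.02}.$$

For $u\le\tau_*$, both terms have norm $\lesssim\Lambda(u)^{1/2}$. For $u>\tau_*$, only modes with $|k|\gtrsim L$ differ, and

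$$\sum_{|k|\gtrsim L}|k|^{-2}e^{-2|k|^4u}\lesssim(\epsilon/u)^{0.02}.$$

The same bound holds with $\nabla Z_L$ in place of $Q$. The conditional means of the Wick squares obey it with an extra factor $\Lambda(u)^{1/2}$. By (T3), $Q$ and $\nabla Z_L$ have a common limit in $[\,\cdot\,]_{-0.1}$, and so do their Wick squares.

In the same way,

$$\|\bar U-\Delta P_uZ(t-u)\|_q\lesssim\epsilon^{0.005}u^{-0.255},$$

which gives $U\to\Delta Z$ in $[\,\cdot\,]_{-0.26}$. Uniform convergence of $Z_L$ follows from Kolmogorov's criterion, since the modes of $Z$ have variance $\lesssim(1+|k|)^{-4}$.

**The limit equation.** For an interval $I$ of length at most one, (T2) and the definition of the norms give

$$\mathcal N_t\big(G[1_If]\big)\lesssim[1_If]_{-1/3}\le|I|^{0.07}[f]_{-0.26}.\tag{A3}$$

By (T1), the bracket in (5) is Lipschitz from $\mathcal N_t$-bounded sets into $[\,\cdot\,]_{-0.26}$. Suppose a solution is given on $[0,t]$. By (A3), equation (5) is a contraction on its extensions to $[0,t+d]$, where $d$ depends only on $\mathcal N_t(W)$, $H_0$, the coefficients and the norms of the Gaussian fields. Hence there is a unique solution up to a time $t_\infty>0$, and $\mathcal N_t(W)\to\infty$ as $t\uparrow t_\infty$ if $t_\infty$ is finite. For $g=0$ the equation is linear, the step $d$ is uniform, and $t_\infty=\infty$.
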